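\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inp}[1]{\left\langle#1\right\rangle}
\newcommand{\roo}[2]{|#1\rangle\langle#2|}
\newcommand{\sg}[1]{(#1(t))_{t\geq 0}}
\newcommand{\ld}{\lambda}
\newcommand{\Dl}{\Delta_\lambda}
\newcommand{\ab}{\bar a}
\newcommand{\Hb}{\mathfrak H}
\newcommand{\V}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Three Characterisations of Honesty]{A Short Proof of Three Characterisations of Honesty, with an Application to Quantum Dynamical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

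\begin{abstract}
Wong characterised honesty of the Kato semigroup on an abstract state space in terms of mean ergodicity, of adjoint operators and of uniqueness. We give a short proof of all three characterisations in their full generality, starting from Kato's Theorem and the definition of honesty. It uses no ergodic theorem, no spectral theory and no earlier criterion for honesty. We then deduce the corresponding results for quantum dynamical semigroups.
\end{abstract}

\maketitle

\section{Introduction}
Kato's Perturbation Theorem \cite{K} concerns the generator $A$ of a substochastic semigroup and a positive operator $B$ which returns no more mass than $A$ removes. It provides a smallest substochastic semigroup whose generator $G$ extends $A+B$. This semigroup may lose mass which the expression $A+B$ does not account for, as happens when a Markov chain explodes. It is called \emph{honest} if there is no such loss.

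An account of honesty in $L^1$ can be found in \cite{BA}. Mokhtar-Kharroubi and Voigt \cite{MKV} based the theory on two functionals on $D(G)$, and Arlotti, Lods and Mokhtar-Kharroubi \cite{ALM} carried it over to abstract state spaces. In that setting Wong \cite[Theorems 3.1--3.3]{W} proved that honesty is equivalent to each of three properties: mean ergodicity of $BR(\ld,A)$, the absence of positive subeigenvectors of the adjoint operators, and uniqueness of the substochastic semigroup generated by an extension of $A+B$. This threefold characterisation is the main result of \cite{W}, and our purpose is to simplify its proof.

The proof in \cite{W}, which is the only one we know in this generality, draws on the Mean and Uniform Ergodic Theorems, on the spectral classification of extensions in \cite[Theorem 4.3]{BA}, and on several results about honesty from \cite[Section 3]{ALM}. Its uniqueness part also uses adjoint semigroups, two generation lemmas and the explicit solution of a resolvent equation. We need none of these. Put $J=BR(\ld,A)$. The series in Kato's Theorem telescopes, and its remainder is $R(\ld,G)J^nu$. This leads to a known alternative: either $J^n\to0$ strongly, or the limiting mass of $J^nu$ defines a non-zero positive fixed vector of $J^*$. Each characterisation can then be checked directly in the two cases. For non-uniqueness we apply Kato's Theorem once more, with $G$ in the role of $A$.

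The statements are Wong's, and several of the individual steps have precedents, notably in \cite{ALM,MKV,R,SHW,TK}. These are credited where they occur. What we add is the reduction of the general result to these few steps.

In Section \ref{S-K} we recall Kato's Theorem and prove everything that we use about honesty. Section \ref{S-C} contains the three characterisations. Section \ref{S-Q}, on which the main proof does not depend, applies them to quantum dynamical semigroups. Basic facts about $C_0$-semigroups, as in \cite{EN}, are used freely.

\section{Kato's Theorem and the Honesty Functionals}\label{S-K}
Throughout, $X$ is an \emph{abstract state space}: a real Banach space ordered by a closed cone $X_+$ such that $X=X_+-X_+$ and the norm is additive on $X_+$. Let $\Psi$ be the linear functional with $\inp{\Psi,u}=\norm u$ for $u\in X_+$. The dual $X^*$ is ordered by the dual cone $X^*_+$. A positive operator $T$ is \emph{substochastic} if $\norm{Tu}\leq\norm u$ on $X_+$, and a substochastic semigroup is a $C_0$-semigroup of such operators.

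By a standard consequence of Baire's theorem, there is a constant $M$ such that every $u\in X$ is a difference of $u_1,u_2\in X_+$ with $\norm{u_1}+\norm{u_2}\leq M\norm u$. Hence $\Psi$ is bounded and every substochastic operator has norm at most $M$. We write $D(A)_+=D(A)\cap X_+$ and $R(\ld,A)=(\ld-A)^{-1}$.

\begin{thm}[Kato's Theorem {\cite[Theorem 2.1]{ALM}}]\label{Kato}
Let $A$ generate a substochastic semigroup on $X$, and let $B:D(A)\to X$ be linear with
\[Bv\geq0\quad\text{and}\quad\inp{\Psi,(A+B)v}\leq0\qquad\text{for all }v\in D(A)_+.\]
Then there is a smallest substochastic semigroup $\sg V$ whose generator $G$ extends $A+B$, and
\begin{equation}\label{E-series}
R(\ld,G)u=\sum_{k=0}^\infty R(\ld,A)(BR(\ld,A))^ku,\qquad u\in X,\ \ld>0.
\end{equation}
\end{thm}

We keep this notation, fix an arbitrary $\ld>0$ and put $J=BR(\ld,A)$. Let $a_0(v)=-\inp{\Psi,Gv}$ for $v\in D(G)$. The restriction $a$ of $a_0$ to $D(A)$ is positive by hypothesis. Our starting point is the identity
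\begin{equation}\label{E-basic}
I-J=(\ld-A-B)R(\ld,A)=(\ld-G)R(\ld,A).
\end{equation}
Applying $\Psi$ gives
\begin{equation}\label{E-mass}
\inp{\Psi,u}-\inp{\Psi,Ju}=\ld\inp{\Psi,R(\ld,A)u}+a(R(\ld,A)u).
\end{equation}
So $J$ is substochastic, and in particular power bounded. It follows that $a\circ R(\ld,A)$ is bounded, that is, $a$ is continuous for the graph norm of $A$. Since $\norm{J^nu}$ is non-increasing for $u\in X_+$, we may define $\Dl\in X^*$ by
\begin{equation}\label{E-Delta}
\inp{\Dl,u}=\lim_{n\to\infty}\inp{\Psi,J^nu},\qquad\text{and then}\quad 0\leq\Dl\leq\Psi,\quad J^*\Dl=\Dl .
\end{equation}

By \eqref{E-basic} we have $R(\ld,A)=R(\ld,G)(I-J)$. Thus \eqref{E-series} telescopes:
\begin{equation}\label{E-tail}
R(\ld,G)u-\sum_{k<n}R(\ld,A)J^ku=R(\ld,G)J^nu\longrightarrow0,\qquad u\in X.
\end{equation}
The value of $a_0$ at this vector is $\inp{\Psi,J^nu}-\ld\inp{\Psi,R(\ld,G)J^nu}$, which tends to $\inp{\Dl,u}$. Consequently the series
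\begin{equation}\label{E-abar}
\ab(R(\ld,G)u):=\sum_{k=0}^\infty a(R(\ld,A)J^ku),\qquad u\in X,
\end{equation}
converges. It defines a functional $\ab$ on $D(G)$, and $\delta:=a_0-\ab$ satisfies
\begin{equation}\label{E-delta}
\delta(R(\ld,G)u)=\inp{\Dl,u},\qquad u\in X.
\end{equation}
In particular $\delta$ is continuous for the graph norm of $G$.

\begin{lem}\label{L-abar}
For $v\in D(G)$ we have $\ab(v)=\lim_{\mu\to\infty}a(\mu R(\mu,A)v)$. Hence $\ab$ and $\delta$ do not depend on $\ld$. Moreover $\delta=0$ on $D(A)$, and $\ab$ and $\delta$ are non-negative on $D(G)_+$.
\end{lem}
\begin{proof}
If $w\in D(A)$, then $\mu R(\mu,A)w\to w$ in the graph norm of $A$, so $a(\mu R(\mu,A)w)\to a(w)$. To prove the formula it suffices to take $v=R(\ld,G)u$ with $u\in X_+$. Then $v=\sum_kw_k$ with $w_k=R(\ld,A)J^ku$, and for $\mu>\ld$ the resolvent identity gives
\[0\leq(\mu-\ld)R(\mu,A)w_k=w_k-R(\mu,A)J^ku\leq w_k.\]
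As $a$ is positive and $a\circ R(\mu,A)$ is bounded, dominated convergence yields
\[(\mu-\ld)\,a(R(\mu,A)v)=\sum_k(\mu-\ld)\,a(R(\mu,A)w_k)\longrightarrow\sum_ka(w_k)=\ab(v).\]
This proves the formula, from which we see that $\ab$ is independent of $\ld$, positive, and equal to $a$ on $D(A)$. Finally, for $v\in D(G)_+$, continuity of $\delta$ and \eqref{E-delta} give $\delta(v)=\lim_{\mu}\delta(\mu R(\mu,G)v)=\lim_{\mu}\mu\inp{\Delta_\mu,v}\geq0$.
\end{proof}

\begin{defn}[{\cite[Definition 3.8]{ALM}}]\label{D-hon}
The semigroup $\sg V$ is honest if
\begin{equation}\label{E-hon}
\norm{V(t)u}-\norm u=-\ab\Big(\int_0^tV(s)u\,ds\Big)\qquad\text{for all }u\in X_+,\ t\geq0,
\end{equation}
and dishonest otherwise.
\end{defn}

\begin{prop}\label{P-alt}
If $\sg V$ is honest, then $\Dl=0$ and $J^n\to0$ strongly. If it is dishonest, then $\Dl\neq0$.
\end{prop}
\begin{proof}
Since $V(t)u-u=G\int_0^tV(s)u\,ds$, equation \eqref{E-hon} says that $\delta\big(\int_0^tV(s)u\,ds\big)=0$. If $\Dl=0$, then $\delta=0$ by \eqref{E-delta}, so the semigroup is honest. Conversely, assume honesty and take $u=R(\ld,G)x$ with $x\in X_+$. By \eqref{E-delta}, $\int_0^t\inp{\Dl,V(s)x}\,ds=0$ for all $t$. Differentiating at $t=0$ gives $0=\inp{\Dl,x}=\lim_n\norm{J^nx}$, and $X_+$ spans $X$.
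\end{proof}

\begin{rem}\label{R-core}
Honesty is also equivalent to $G=\overline{A+B}$. Indeed, if $J^nu\to0$, then the convergence in \eqref{E-tail} holds in the graph norm of $G$. Conversely, if $D(A)$ is a core for $G$, then $\delta=0$ by Lemma \ref{L-abar} and continuity. We use this only in Section \ref{S-Q}.
\end{rem}

The functional $\ab$, its independence of $\ld$, identity \eqref{E-delta}, Proposition \ref{P-alt} and Remark \ref{R-core} are known from \cite{MKV} and \cite[Section 3]{ALM}, and the criterion $J^n\to0$ goes back to \cite{K}. The formula in Lemma \ref{L-abar} is a resolvent counterpart of the description of $\ab$ by time averages in \cite[Section 4]{ALM}.

\section{The Three Characterisations of Honesty}\label{S-C}
In this section $X$, $A$, $B$, $G$ and $\sg V$ are as in Theorem \ref{Kato}. Since $\ld>0$ is arbitrary, each condition on $J=BR(\ld,A)$ below holds for some $\ld$ if and only if it holds for all $\ld$.

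\subsection{Honesty and Ergodic Means}
Let $M_n=\frac1n\sum_{k<n}J^k$. The operator $J$ is \emph{mean ergodic} if $(M_n)$ converges strongly, and \emph{uniformly ergodic} if $(M_n)$ converges in operator norm.

\begin{thm}[{\cite[Theorem 3.1]{W}}]\label{T-ME}
The semigroup $\sg V$ is honest if and only if $J$ is mean ergodic. Furthermore, $G=A+B$ if and only if $J$ is uniformly ergodic.
\end{thm}
\begin{proof}
Averaging \eqref{E-tail} gives $R(\ld,G)M_nu\to0$. As $R(\ld,G)$ is injective, the only possible limit of $(M_nu)$ is $0$. So if $J$ is mean ergodic, then $\inp{\Dl,u}=\inp{\Dl,M_nu}\to0$ for all $u$, and $\sg V$ is honest by Proposition \ref{P-alt}. Conversely, honesty gives $J^n\to0$ and hence $M_n\to0$ strongly.

By \eqref{E-basic}, $I-J$ is injective, and it is surjective exactly when $D(A)=D(G)$, that is, when $G=A+B$. In that case $M_n=\frac1n(I-J)^{-1}(I-J^n)\to0$ in norm. Conversely, if $(M_n)$ converges in norm, then its limit is $0$, so $I-M_n$ is invertible for some $n$. Since $I-M_n=\frac1n\sum_{k<n}(I-J^k)$ has its range in that of $I-J$, the operator $I-J$ is surjective.
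\end{proof}

For $X=L^1$ and $a=0$, the first assertion is due to Tyran-Kami\'nska \cite[Theorem 3.4]{TK}; see also \cite{TK2}. Her argument in \cite[Proposition 2.1]{TK} also works directly with the powers of $J$, and is the closest precedent for this proof and the next. Inverting $I-M_n$ is a standard device of uniform ergodic theory, cf.\ \cite{L}.

\subsection{Honesty and the Adjoint Equation}
Next we turn to the dual conditions. A single functional satisfies all of them in the dishonest case.

\begin{thm}[{\cite[Theorem 3.2]{W}}]\label{T-dual}
The following are equivalent.
\begin{enumerate}
\item $\sg V$ is dishonest.
\item $(J^{*n}f)$ has a non-zero weak$^*$ limit for some $f\in X^*$.
\item $(J^{*n}f)$ has a non-zero weak$^*$ limit for some $f\in X^*_+$.
\item $J^*f\geq f$ for some non-zero $f\in X^*_+$.
\item $(A+B)^*f\geq\ld f$ for some non-zero positive $f\in D((A+B)^*)$.
\item $(A+B)^*f=\ld f$ for some non-zero positive $f\in D((A+B)^*)$.
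\item $(A+B)^*f=\ld f$ for some non-zero $f\in D((A+B)^*)$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{E-basic},
\begin{equation}\label{E-dual}
\inp{J^*f-f,u}=\inp{f,(A+B-\ld)R(\ld,A)u},\qquad f\in X^*,\ u\in X.
\end{equation}
If $\sg V$ is dishonest, then $f=\Dl$ is non-zero, positive and fixed by $J^*$. By \eqref{E-dual} it annihilates $(A+B-\ld)D(A)$, so $(A+B)^*f=\ld f$. Thus (ii)--(vii) hold.

If $\sg V$ is honest, then $J^n\to0$ strongly, so $J^{*n}f\to0$ weak$^*$ for every $f$. This excludes (ii) and (iii). If $J^*f\geq f$, then $f\leq J^{*n}f$ for all $n$ and hence $f\leq0$, which excludes (iv). If $(A+B)^*f\geq\ld f$, then $J^*f\geq f$ by \eqref{E-dual}, so again $f\leq0$. This excludes (v) and (vi) and, applied to both $f$ and $-f$, also (vii).
\end{proof}

\subsection{Honesty and Uniqueness}
For the last characterisation we regard $\delta$ as the rate of unaccounted loss, and we feed this loss back into the system.

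\begin{thm}[{\cite[Theorem 3.3]{W}}]\label{T-uniq}
Consider the substochastic semigroups on $X$ whose generators extend $A+B$.
\begin{enumerate}
\item If $\sg V$ is honest, it is the only such semigroup.
\item If $\sg V$ is dishonest, there are infinitely many.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\tilde G$ generate such a semigroup and put $D=R(\ld,\tilde G)-R(\ld,G)$. Identity \eqref{E-basic} holds for $\tilde G$ as well as for $G$, so $D(I-J)=0$. Hence $Du=DJ^nu\to0$ for all $u$, and $\tilde G=G$.

(ii) Take $u_0\in X_+$ with $\norm{u_0}\leq1$, and put $Cv=\delta(v)u_0$ for $v\in D(G)$. By Lemma \ref{L-abar}, $C$ is positive, vanishes on $D(A)$, and satisfies
\begin{equation}\label{E-again}
\inp{\Psi,(G+C)v}=-a_0(v)+\norm{u_0}\delta(v)\leq-\ab(v)\leq0,\qquad v\in D(G)_+.
\end{equation}
So Theorem \ref{Kato} applies to the pair $G,C$. It gives a substochastic semigroup with generator $G_{u_0}\supseteq G+C\supseteq A+B$. By dishonesty there is $v\in D(G)$ with $\delta(v)\neq0$. Since $G_{u_0}v=Gv+\delta(v)u_0$, different choices of $u_0$ give different semigroups.
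\end{proof}

\begin{rem}
Only the most elementary case of Kato's Theorem is involved in (ii). For $u_0\neq0$, \eqref{E-mass} gives $q:=\inp{\Dl,u_0}\leq\norm{Ju_0}<1$, and $(CR(\ld,G))^nu=q^{n-1}\inp{\Dl,u}u_0$ for $n\geq1$. So a geometric series provides a positive inverse of $\ld-G-C$, and $\ld(\ld-G-C)^{-1}$ is substochastic by \eqref{E-again}. The Hille--Yosida Theorem therefore applies directly, and $G_{u_0}=G+C$. If $\norm{u_0}=1$, then $\inp{\Psi,G_{u_0}v}=-\ab(v)$, so the new semigroup obeys the balance law \eqref{E-hon}, as observed in \cite{W}.
\end{rem}

The operators $G+C$ are those used in \cite{W}, following Reuter's construction for Markov chains \cite{R}. Siemon, Holevo and Werner \cite[Section IV]{SHW} treat such a rank-one return by a second minimal construction, for quantum examples in which $a=0$. The proof of (ii) uses the same idea, with Lemma \ref{L-abar} supplying the hypotheses in the general case.

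\section{An Application to Quantum Dynamical Semigroups}\label{S-Q}
Let $\Hb$ be a complex Hilbert space and let $X$ be the space of self-adjoint trace class operators on $\Hb$, so that $\Psi=\Tr$. Operators on $X$ are extended complex linearly to the whole trace class, whose dual is $\mathcal L(\Hb)$. We write $\roo uv\varphi=\inp{v,\varphi}u$, so that $\Tr(x\roo uv)=\inp{v,xu}$.

\subsection{The Operators in Kato's Theorem}
Let $Y$ generate a contraction $C_0$-semigroup $\sg P$ on $\Hb$, and let $L_1,L_2,\dots:D(Y)\to\Hb$ be linear with
\begin{equation}\label{E-Q}
2\operatorname{Re}\inp{u,Yu}+\sum_l\norm{L_lu}^2\leq0,\qquad u\in D(Y).
\end{equation}
Let $A$ generate the substochastic semigroup $U(t)\rho=P(t)\rho P(t)^*$. The spaces $\V_n=\operatorname{Span}\{\roo uv:u,v\in D(Y^n)\}$, $n\geq1$, are dense, invariant under $U(t)$ and contained in $D(A)$, so they are cores for $A$. On $\V_1$ we have $A\roo uv=\roo{Yu}v+\roo u{Yv}$, and we define a linear map $\Lambda$ there by
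\[\Lambda\roo uv=\sum_l\roo{L_lu}{L_lv}.\]
By \eqref{E-Q} and the Cauchy--Schwarz inequality, this series converges in trace norm and is jointly continuous in $u,v$ for the graph norm of $Y$.

\begin{lem}\label{L-B}
The map $\Lambda$ extends to an $A$-bounded operator $B$ on $D(A)$ such that $A,B$ satisfy the hypotheses of Theorem \ref{Kato} and $BR(\ld,A)$ is completely positive for every $\ld>0$.
\end{lem}
\begin{proof}
For $u\in D(Y)$, \eqref{E-Q} and integration by parts give
\[\int_0^\infty e^{-\ld s}\sum_l\norm{L_lP(s)u}^2ds\leq\norm u^2-\ld\int_0^\infty e^{-\ld s}\norm{P(s)u}^2ds.\]
So $u\mapsto(e^{-\ld s/2}L_lP(s)u)_{s,l}$ extends to a contraction $W_\ld$ from $\Hb$ into $\Hb\otimes L^2(\mathbb R_+\times\mathbb N)$. Let $K_\ld\rho$ be the partial trace of $W_\ld\rho W_\ld^*$ over the second factor. Then $K_\ld$ is bounded and completely positive, and $K_\ld\rho=\int_0^\infty e^{-\ld s}\Lambda U(s)\rho\,ds$ on $\V_1$. The inequality above reads
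\begin{equation}\label{E-K}
\Tr K_\ld\rho\leq-\Tr (AR(\ld,A)\rho)
\end{equation}
for $\rho=\roo uu$, and it extends to all $\rho\geq0$ by linearity and continuity.

For $\rho\in\V_2$ the function $s\mapsto\Lambda U(s)\rho$ has derivative $\Lambda U(s)A\rho$, so $K_\ld(\ld-A)\rho=\Lambda\rho$. As $\V_2$ is a core for $A$, the operator $B:=K_\ld(\ld-A)$ is independent of $\ld$. As $D(Y^2)$ is a core for $Y$, it agrees with $\Lambda$ on $\V_1$. Clearly $BR(\ld,A)=K_\ld$.

Finally let $\rho\in D(A)_+$ and $\rho_\ld=\ld R(\ld,A)\rho$. Then $B\rho_\ld\geq0$, and $\Tr((A+B)\rho_\ld)\leq0$ by \eqref{E-K}. Both inequalities pass to $\rho$, since $\rho_\ld\to\rho$ in the graph norm as $\ld\to\infty$.
\end{proof}

This lemma is essentially due to Davies \cite{D}; see also \cite[Section 5]{W}. The map $W_\ld$ is a discounted version of the exit space construction described in \cite[Section II]{SHW}.

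\subsection{Honesty of the Minimal Solution}
For $x\in\mathcal L(\Hb)$ and $u,v\in D(Y)$ put
\begin{equation}\label{E-Ups}
\begin{split}
\Upsilon(x)[v,u]&=\inp{v,xYu}+\inp{Yv,xu}+\sum_l\inp{L_lv,xL_lu}\\
&=\Tr\big(x\,(A+B)\roo uv\big).
\end{split}
\end{equation}
By a \emph{solution} we mean a $\sigma$-weakly continuous semigroup $\sg T$ of normal completely positive contractions on $\mathcal L(\Hb)$ such that
\begin{equation}\label{E-master}
\inp{v,(T(t)x)u}=\inp{v,xu}+\int_0^t\Upsilon(T(s)x)[v,u]\,ds
\end{equation}
for all such $x,u,v$ and all $t\geq0$. Let $\sg V$ and $G$ be given by Theorem \ref{Kato} for the pair $A,B$ of Lemma \ref{L-B}.

\begin{thm}\label{T-Q}
The semigroup $(V(t)^*)_{t\geq0}$ is the smallest solution, and the following are equivalent.
\begin{enumerate}
\item $\sg V$ is honest.
\item There is only one solution.
\item $D(G^*)$ is the set of all $x$ for which the form $\Upsilon(x)$ is bounded.
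\item $\V_1$ is a core for $G$.
\end{enumerate}
If equality holds in \eqref{E-Q}, they are also equivalent to $V(t)^*\mathbf 1=\mathbf 1$ for all $t\geq0$.
\end{thm}
\begin{proof}
A weakly continuous semigroup is strongly continuous. So by \eqref{E-Ups}, the solutions are the adjoints of the completely positive substochastic semigroups $\sg S$ with $S(t)\rho-\rho=\int_0^tS(s)(A+B)\rho\,ds$ for $\rho\in\V_1$. This equation says that the generator of $\sg S$ agrees with $A+B$ on $\V_1$. Equivalently, it extends $A+B$, because it is closed, $\V_1$ is a core for $A$, and $B$ is $A$-bounded.

Each term of \eqref{E-series} is completely positive, and hence so is the strong limit $V(t)=\lim_n\big(\frac ntR(\frac nt,G)\big)^n$. Thus $(V(t)^*)_{t\geq0}$ is a solution, and it is the smallest by Theorem \ref{Kato}. The same reasoning shows that the semigroups constructed in Theorem \ref{T-uniq}(ii) are completely positive, since $CR(\ld,G)\rho=\inp{\Dl,\rho}u_0$ is a positive functional times a positive operator. So Theorem \ref{T-uniq} gives (i) $\Leftrightarrow$ (ii).

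By \eqref{E-Ups} and the core property, $\Upsilon(x)$ is bounded exactly when $x\in D((A+B)^*)$. Now $\ld-(A+B)^*$ extends the bijection $\ld-G^*$, so (iii) holds exactly when $\ld-(A+B)^*$ is injective. Its kernel is invariant under $x\mapsto x^*$, so injectivity may be tested on self-adjoint $x$. Thus Theorem \ref{T-dual} gives (i) $\Leftrightarrow$ (iii). Remark \ref{R-core} gives (i) $\Leftrightarrow$ (iv).

If equality holds in \eqref{E-Q}, then $a$ vanishes on $\V_1$ by polarisation, and hence on $D(A)$. So $\ab=0$, and \eqref{E-hon} says that $V(t)$ preserves the trace.
\end{proof}

The smallest solution is the minimal quantum dynamical semigroup of \cite{F}. Theorem \ref{T-Q} thus recovers \cite[Theorem 5.14]{W} and the uniqueness, domain and core criteria of \cite[Section 6]{W}, which extend the results of \cite{F} on conservativity.

\begin{thebibliography}{99}

\bibitem{ALM} L.~Arlotti, B.~Lods and M.~Mokhtar-Kharroubi, On perturbed substochastic semigroups in abstract state spaces, \emph{Z. Anal. Anwend.} 30 (2011), 457--495.

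\bibitem{BA} J.~Banasiak and L.~Arlotti, \emph{Perturbations of Positive Semigroups with Applications}, Springer, 2006.

\bibitem{D} E.~B.~Davies, Quantum dynamical semigroups and the neutron diffusion equation, \emph{Rep. Math. Phys.} 11 (1977), 169--188.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{F} F.~Fagnola, Quantum Markov semigroups and quantum flows, \emph{Proyecciones} 18 (1999), no.~3, 1--144.

\bibitem{K} T.~Kato, On the semi-groups generated by Kolmogoroff's differential equations, \emph{J. Math. Soc. Japan} 6 (1954), 1--15.

\bibitem{L} M.~Lin, On the uniform ergodic theorem, \emph{Proc. Amer. Math. Soc.} 43 (1974), 337--340.

\bibitem{MKV} M.~Mokhtar-Kharroubi and J.~Voigt, On honesty of perturbed substochastic $C_0$-semigroups in $L_1$-spaces, \emph{J. Operator Theory} 64 (2010), 131--147.

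\bibitem{R} G.~E.~H.~Reuter, Denumerable Markov processes and the associated contraction semigroups on $l$, \emph{Acta Math.} 97 (1957), 1--46.

\bibitem{SHW} I.~Siemon, A.~S.~Holevo and R.~F.~Werner, Unbounded generators of dynamical semigroups, \emph{Open Syst. Inf. Dyn.} 24 (2017), 1740015; arXiv:1707.02266.

\bibitem{TK} M.~Tyran-Kami\'nska, Substochastic semigroups and densities of piecewise deterministic Markov processes, \emph{J. Math. Anal. Appl.} 357 (2009), 385--402; arXiv:0804.4889.

\bibitem{TK2} M.~Tyran-Kami\'nska, Ergodic theorems and perturbations of contraction semigroups, \emph{Studia Math.} 195 (2009), 147--155.

\bibitem{W} C.~P.~Wong, New approaches to honesty theory and applications in quantum dynamical semigroups, \emph{J. Operator Theory} 75 (2016), 443--474. Numbering refers to arXiv:1507.06880.

\end{thebibliography}

\end{document}
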